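\documentclass[12pt]{article}

\usepackage[top=1in,bottom=1.2in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{itemsep=3pt,parsep=0pt,topsep=3pt,partopsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Small diameter covers of $2$-colored graphs\\ with independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as and S\'ark\"ozy showed that two monochromatic subgraphs of diameter at most four suffice to cover a $2$-colored graph with independence number two, and they asked whether one or even both of the diameters can be lowered to three. We prove that one of them can. We also prove that both can if distances are measured in the whole color class, and that in this setting {\em three} is best possible.
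\end{abstract}

\section{Introduction}

All graphs are finite. In a $2$-colored graph $G$, each edge is red (color $1$) or blue (color $2$). We write $G_i$ for the spanning subgraph formed by the edges of color $i$, and $d_i(u,v)$ for the distance in $G_i$, which may be infinite. The neighborhood of $v$ in $G_i$ is $N_i(v)$, and
\[
N_i[v]=N_i(v)\cup\{v\},\qquad N_i[S]=\bigcup_{v\in S}N_i[v],\qquad B_i(v)=\{u:d_i(u,v)\le2\}.
\]
The words {\em adjacent} and {\em clique}, when used without a color, refer to $G$. The independence number of $G$ is $\alpha(G)$.

The Henderson--Ryser conjecture~\cite{HE} asserts that $(r-1)\alpha(G)$ monochromatic components suffice to cover the vertices of an $r$-colored graph $G$. For $r=2$ this is equivalent to K\H{o}nig's theorem, and Aharoni~\cite{AH} proved it for $r=3$. Counterexamples for large $r$ were recently announced in~\cite{OAI}.

Mili\'cevi\'c~\cite{MI} initiated the study of such covers in which the diameters are also bounded. For two colors, DeBiasio, Gir\~ao, Haxell, and Stein~\cite{DGHS} found a cover by $\alpha(G)$ monochromatic subgraphs of diameter $O(\alpha(G)^2)$. Pokrovskiy~\cite{P} obtained a bound on the diameter for every pair $(r,\alpha)$ for which the conjecture holds.

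When $r=2$ and $\alpha(G)=1$, it is folklore that the optimal diameter is three. This paper concerns the next case, $\alpha(G)=2$. A {\em $(p,q)$-cover} of $G$ consists of two monochromatic subgraphs, of diameters at most $p$ and $q$, whose vertex sets cover $V(G)$. For $\alpha(G)=2$, Mili\'cevi\'c~\cite{MI} proved that there is always an $(8,8)$-cover. DeBiasio, Kamel, McCourt, and Sheats~\cite[Theorem~43]{DKMS} obtained a $(6,6)$-cover. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} then obtained a $(4,4)$-cover and asked the following.

\begin{question}[\cite{GS}]\label{q:GS}
Does every $2$-colored graph $G$ with $\alpha(G)=2$ have a $(3,4)$-cover, or even a $(3,3)$-cover?
\end{question}

They found $(3,3)$-covers for a family of graphs that includes the odd antiholes. Our first result answers the first part of Question~\ref{q:GS} and controls the radii as well.

\begin{theorem}\label{thm:34}
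Every $2$-colored graph $G$ with $\alpha(G)\le2$ has a $(3,4)$-cover in which both subgraphs have radius at most two.
\end{theorem}

Passing to breadth-first search trees determines the optimal diameter for covers by trees (Example~\ref{ex:trees} gives the lower bound).

\begin{corollary}\label{cor:trees}
Every $2$-colored graph $G$ with $\alpha(G)\le2$ can be covered by two monochromatic trees of diameter at most four.
\end{corollary}

Following~\cite{GSW}, a set $X\subseteq V(G)$ is {\em $k$-reachable} in color $i$ if $d_i(u,v)\le k$ for all $u,v\in X$. Thus the connecting paths may leave $X$. Our second result settles the covering problem for this notion (Example~\ref{ex:paths} gives the lower bound).

\begin{theorem}\label{thm:reach}
The vertex set of every $2$-colored graph $G$ with $\alpha(G)\le2$ is the union of two sets, each of which is $3$-reachable in some color.
\end{theorem}

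In particular, such a graph on $n$ vertices has a monochromatic $3$-reachable set of size at least $n/2$.

We do not settle the second part of Question~\ref{q:GS} in its original form, where the paths must stay inside the covering sets. By Theorem~\ref{thm:reach}, this requirement is the only thing that could prevent a $(3,3)$-cover.

\section{Two examples}\label{sec:examples}

The first example is taken from~\cite{GS}. It shows that the number three cannot be lowered in Theorem~\ref{thm:34}, nor for either set in Theorem~\ref{thm:reach}.

\begin{example}\label{ex:paths}
Let $G$ be the disjoint union of two copies of $K_4$, each colored so that both colors form a path with three edges. Then $\alpha(G)=2$. If $V(G)$ is the union of two sets, each lying in a monochromatic component, then these sets are the two cliques. Neither clique is $2$-reachable in either color.
\end{example}

The second example shows that neither diameter in Corollary~\ref{cor:trees} can be lowered. In particular, the subgraph of diameter three in Theorem~\ref{thm:34} cannot always be a tree.

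\begin{example}\label{ex:trees}
Let $G$ be the disjoint union of two copies of $K_5$, each colored so that both colors form a five-cycle. In a cover by two monochromatic trees, each tree spans one of the cliques, so it is a path with four edges.
\end{example}

\section{Properties of cliques and stars}\label{sec:tools}

From now on $G$ is a $2$-colored graph with $\alpha(G)\le2$. Let $K(v)$ be the set of vertices other than $v$ that are not adjacent to $v$. We use the hypothesis on $\alpha(G)$ in two equivalent forms: every $K(v)$ is a clique, and if $x,y$ are nonadjacent, then every other vertex is adjacent to $x$ or $y$.

As in~\cite{DKMS,GS}, we classify the vertices relative to a nonadjacent pair $x,y$. For $i,j\in\{0,1,2\}$, let $A_{ij}$ be the set of vertices $v\notin\{x,y\}$ such that $vx$ has color $i$ and $vy$ has color $j$, where color $0$ stands for a nonedge. Then $A_{00}=\emptyset$, and
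\[
K(y)=\{x\}\cup A_{10}\cup A_{20},\qquad K(x)=\{y\}\cup A_{01}\cup A_{02}.
\]

A set $X$ is {\em compact} in color $i$ if $G_i[X]$ has diameter at most three and radius at most two. A pair $u,v$ is {\em $i$-far} (red-far or blue-far) if $d_i(u,v)\ge4$. Thus a set is $3$-reachable in color $i$ exactly when it contains no $i$-far pair. The following facts are immediate, and we often use them without reference.

\begin{observation}\label{obs:basic}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item[(i)] If $S$ is a nonempty clique of $G_i$, then $N_i[S]$ is compact in color $i$.
\item[(ii)] No vertex of $B_i(x)$ is $i$-far from a vertex of $N_i[x]$.
\end{enumerate}
\end{observation}

The next lemma is folklore; see~\cite{GS} for a more detailed version.

\begin{lemma}\label{lem:clique}
Suppose that a clique $K$ contains an $i$-far pair $u,v$, and let $j=3-i$. Then $uv$ has color $j$, $K\subseteq N_j[\{u,v\}]$, and $G_j[K]$ has diameter at most two. In particular, $K$ contains no $j$-far pair.
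\end{lemma}

\begin{proof}
The sets $K\cap N_i[u]$ and $K\cap N_i[v]$ are disjoint, and all edges between them have color $j$. Every other vertex of $K$ is joined to both $u$ and $v$ in color $j$. The assertions follow.
\end{proof}

We next describe what can prevent a star from extending to a compact set. An {\em obstacle at $x$ in color $i$} is a set $\Omega$, disjoint from $N_i[x]$, of one of the following two kinds.
\begin{enumerate}
\item[(a)] $\Omega=\{u\}$, where $u$ has no edge of color $i$ to $N_i(x)$.
\item[(b)] $\Omega=\{u,v\}$, where $u\neq v$ and $G_i$ has no $u,v$-path of length at most three with all of its interior vertices in $N_i(x)$.
\end{enumerate}
In both cases $\Omega$ spans no edge of color $i$, and
\begin{equation}\label{eq:obstacle}
\text{no vertex of $N_i(x)$ is joined in color $i$ to every vertex of $\Omega$.}
\end{equation}

\begin{observation}\label{obs:obstacle}
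If $T$ contains no obstacle at $x$ in color $i$, then $N_i[x]\cup T$ is compact in color $i$.
\end{observation}

\begin{proof}
Consider distances in $G_i[N_i[x]\cup T]$. Since there is no obstacle of kind (a), every vertex is within distance two of $x$, and so within distance three of every vertex of $N_i[x]$. Since there is no obstacle of kind (b), any two vertices of $T\setminus N_i[x]$ are within distance three.
\end{proof}

\begin{lemma}[Star extension]\label{lem:star}
Let $U_1\subseteq N_1(x)$ and $U_2\subseteq N_2(x)$. Suppose that every vertex of $U_1$ is adjacent to every vertex of $U_2$, and that $U_2$ is a clique. Then for some $i\in\{1,2\}$, the set $N_i[x]\cup U_1\cup U_2$ is compact in color $i$.

In particular, if $K$ is a clique and $x\in K$, then $K\cup N_i[x]$ is compact in color $i$ for some $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Otherwise, by Observation~\ref{obs:obstacle}, there are a blue obstacle $\Omega_1\subseteq U_1$ and a red obstacle $\Omega_2\subseteq U_2$ at $x$. By~\eqref{eq:obstacle}, each vertex of $\Omega_1$ sends a blue edge to $\Omega_2$, and each vertex of $\Omega_2$ sends a red edge to $\Omega_1$. This forces $|\Omega_1|=|\Omega_2|=2$, with the blue edges between the two sets forming a perfect matching. The vertices of $\Omega_2$ are adjacent, and their edge is blue because $\Omega_2$ is a red obstacle. Hence the vertices of $\Omega_1$ are joined by a blue path of length three with interior $\Omega_2\subseteq N_2(x)$, a contradiction.
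\end{proof}

\section{Proof of Theorem \ref{thm:34}}\label{sec:34}

Throughout this section, $G$ is a counterexample to Theorem~\ref{thm:34}. Thus $V(G)$ is not the union of two compact sets, and it is not the union of a compact set and a ball $B_i(v)$.

\begin{lemma}\label{lem:pair}
Let $x,y$ be nonadjacent vertices with $d_2(x,y)\ge3$. If $A_{01}\subseteq B_2(y)$, then $A_{11}\setminus B_2(y)$ contains two nonadjacent vertices.
\end{lemma}

\begin{proof}
Note that $A_{22}=\emptyset$. By hypothesis, the set $T=V(G)\setminus(B_2(y)\cup N_2[x])$ lies in $A_{10}\cup A_{11}$. Since $N_2[x]\cup T$ is not compact, $T$ contains a blue obstacle $\Omega$ at $x$. From~\eqref{eq:obstacle} and $\Omega\cap B_2(y)=\emptyset$ we get the following.
\begin{enumerate}
\item[(P1)] No vertex of $A_{20}\cup A_{21}$ is joined in blue to every vertex of $\Omega$.
\item[(P2)] There is no blue edge between $A_{02}$ and $\Omega$.
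\end{enumerate}
If $\Omega$ is a nonadjacent pair in $A_{11}$, we are done. We exclude the three other possibilities.

\medskip\noindent
{\bf Case 1.} $\Omega\subseteq A_{10}$.

Here $S=\Omega\cup\{x\}$ is a red clique. Every vertex of $A_{20}$ is adjacent to all of $\Omega$, so $A_{20}\subseteq N_1[S]$ by (P1). Therefore
\[
V(G)\setminus N_1[S]=\{y\}\cup U_1\cup U_2,\quad\text{where } U_1\subseteq A_{01}\cup A_{21}\text{ and }U_2\subseteq A_{02}.
\]
The set $U_2\subseteq K(x)$ is a clique. We check that any $u\in U_1$ and $v\in U_2$ are adjacent. If $u\in A_{01}$, then both lie in $K(x)$. If $u\in A_{21}$, then by (P1) there is $z\in\Omega$ with $u\in K(z)$, and (P2) gives $v\in K(z)$. Lemma~\ref{lem:star}, applied at $y$, now puts $\{y\}\cup U_1\cup U_2$ inside a compact set. Since $N_1[S]$ is also compact, this is a contradiction.

\medskip
In the remaining cases there is a vertex $z\in\Omega\cap A_{11}$. Let $L=V(G)\setminus B_1(z)$. Since $B_1(z)$ contains $N_1[x]\cup N_1[y]$, we have $L\subseteq A_{20}\cup A_{02}$. It suffices to show that $L$ lies in a compact set.

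\medskip\noindent
{\bf Case 2.} $\Omega$ is a clique containing $z$.

Then $\Omega$ is a red clique, so $N_1[\Omega]\subseteq B_1(z)$ and there is no red edge between $L$ and $\Omega$. By (P1), each vertex of $L\cap A_{20}$ is nonadjacent to some vertex of $\Omega$. By (P2), each vertex of $L\cap A_{02}$ is nonadjacent to every vertex of $\Omega$. Thus all edges between $L\cap A_{20}$ and $L\cap A_{02}$ are present. Both sets are cliques, so $L$ is a clique, and Lemma~\ref{lem:star} applies.

\medskip\noindent
{\bf Case 3.} $\Omega=\{z,z'\}$, where $z'\in A_{10}$ is not adjacent to $z$.

By (P2), the vertices of $L\cap A_{02}$ lie in $K(z)$. They are therefore adjacent to $z'$, and by (P2) again these edges are red. The vertices of $L\cap A_{20}$ are adjacent to $z'$ as well, since $K(y)$ is a clique. Hence $L=U_1\cup U_2$, where $U_i=L\cap N_i(z')$, and $U_2\subseteq A_{20}$. By (P1) there is no blue edge from $U_2$ to $z$, so $U_2\subseteq K(y)\cap K(z)$. As $L\subseteq K(y)\cup K(z)$, each vertex of $U_2$ is adjacent to all other vertices of $L$. Lemma~\ref{lem:star}, applied at $z'$, puts $L$ inside a compact set.
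\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:34}]
Choose any vertex $x$. Since $N_1[x]$ is compact, there is a vertex $y\notin N_1[x]\cup B_2(x)$. Then $x,y$ are nonadjacent and $d_2(x,y)\ge3$, so $A_{22}=\emptyset$.

Suppose that there are vertices $a\in A_{10}\setminus B_2(x)$ and $a'\in A_{01}\setminus B_2(y)$. Then $a$ is joined in red to all of $A_{20}$, and $a'$ is joined in red to all of $A_{02}$. So the compact sets $N_1[\{x,a\}]$ and $N_1[\{y,a'\}]$ cover $V(G)$, a contradiction. After interchanging $x$ and $y$ if necessary, we may therefore assume that $A_{01}\subseteq B_2(y)$.

By Lemma~\ref{lem:pair}, there are nonadjacent vertices $z,z'\in A_{11}\setminus B_2(y)$. Each vertex of $A_{02}$ is adjacent to one of them, and that edge cannot be blue. Hence $A_{02}\subseteq B_1(x)$, and $B_1(x)\cup N_1[y]$ contains every vertex outside $A_{20}$. Since this union is not $V(G)$, there is a vertex $u\in A_{20}\setminus B_1(x)$.

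The vertex $u$ is joined in blue to all of $A_{10}$, so $A_{10}\subseteq B_2(x)$. We can thus apply Lemma~\ref{lem:pair} with $x$ and $y$ interchanged, obtaining nonadjacent vertices $t,t'\in A_{11}\setminus B_2(x)$. There is no red edge from $u$ to $\{t,t'\}$ because $u\notin B_1(x)$, and there is no blue edge because $t,t'\notin B_2(x)$. Hence $\{u,t,t'\}$ is independent, contrary to $\alpha(G)\le2$.
\end{proof}

\section{Proof of Theorem \ref{thm:reach}}\label{sec:reach}

Throughout this section, $G$ is a counterexample to Theorem~\ref{thm:reach}. We say {\em red-reachable} and {\em blue-reachable} for $3$-reachable in the given color. For a nonadjacent pair $x,y$ and $i\in\{1,2\}$, put
\[
X_i=K(y)\cup N_i[x],\qquad Y_i=K(x)\cup N_i[y].
\]
Observe that
\begin{equation}\label{eq:middle}
V(G)\setminus(X_1\cup Y_2)=A_{21}.
\end{equation}

We first show that any two nonadjacent vertices are joined by a monochromatic path of length two. We then use this fact to find a vertex lying in far pairs of both colors, and build a cover around it.

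\subsection{Nonadjacent pairs}

The pairs excluded by the next lemma are the analogue, in our setting, of the doubly independent pairs of~\cite{DGS}.

\begin{lemma}\label{lem:two}
If $x,y$ are nonadjacent, then $d_1(x,y)=2$ or $d_2(x,y)=2$.
\end{lemma}

\begin{proof}
Suppose not. Then $A_{11}=A_{22}=\emptyset$, so $X_i\cup Y_i=V(G)$ for both $i$. By Lemma~\ref{lem:star}, there are colors $i,j$ such that $X_i$ is compact in color $i$ and $Y_j$ is compact in color $j$. Necessarily $i\ne j$, so we may assume that $X_1$ is red-reachable and $Y_2$ is blue-reachable.

Any two vertices of $A_{21}$ have the common red neighbor $y$ and the common blue neighbor $x$. Add to $X_1$ every vertex of $A_{21}$ that is red-far from no vertex of $X_1$, and add the rest of $A_{21}$ to $Y_2$. The first set remains red-reachable, so by~\eqref{eq:middle} the second is not blue-reachable. Thus there is a vertex $m\in A_{21}$ that is red-far from a vertex of $X_1$ and blue-far from a vertex of $Y_2$. All of these assumptions are preserved if we interchange $x$ with $y$ and red with blue at the same time. Define
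\[
X'=N_2[x]\cup(A_{10}\setminus K(m)),\qquad Y'=N_1[y]\cup(A_{02}\setminus K(m)).
\]

\begin{claim}
The set $X'$ is a blue-reachable subset of $B_2(x)$, and $Y'$ is a red-reachable subset of $B_1(y)$.
\end{claim}

\begin{proof}
By symmetry it suffices to consider $Y'$. If $m$ has no blue neighbor in $A_{02}$, then $Y'\subseteq N_1[\{y,m\}]$ and we are done.

Suppose that $m$ has such a neighbor, and let $w\in Y_2$ be blue-far from $m$. Since $m\in B_2(y)$, we have $w\in Y_2\setminus N_2[y]=A_{01}$. Every blue neighbor of $m$ in $A_{02}$ is adjacent to $w$, and this edge must be red. It follows that $Y'\subseteq B_1(y)$. By Observation~\ref{obs:basic}(ii), a red-far pair in $Y'$ would lie in $A_{02}\subseteq K(x)$. In that case $G_2[K(x)]$ would have diameter at most two by Lemma~\ref{lem:clique}, giving $d_2(m,w)\le3$, a contradiction.
\end{proof}

The clique $K(m)$ does not contain far pairs of both colors, so by symmetry we may assume that it contains no red-far pair. The red-reachable sets $X_1$ and $Y'$ cover every vertex outside $A_{02}\cap K(m)$. If each vertex of $A_{02}\cap K(m)$ could be added to one of these two sets without creating a red-far pair, then all of the additions could be made simultaneously. Hence some $q\in A_{02}\cap K(m)$ is red-far both from a vertex $b\in X_1$ and from a vertex $c\in Y'$.

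There is a blue clique $S$ with $y,q\in S$ and $K(x)\subseteq N_2[S]$. Indeed, if $c\in N_1[y]$, then $q\notin B_1(y)$, so $q$ is joined in blue to all of $A_{01}$ and we take $S=\{y,q\}$. Otherwise $c\in A_{02}$, and Lemma~\ref{lem:clique} allows us to take $S=\{y,q,c\}$. Since $q$ is adjacent to every vertex of $A_{10}\cap K(m)$, we have
\[
V(G)\setminus N_2[S]\subseteq X'\cup R,\quad\text{where }R=A_{10}\cap K(m)\cap N_1(q).
\]
To reach a contradiction, we show that $X'\cup R$ is blue-reachable.

By the claim we may assume that $R\ne\emptyset$. Then $q\in B_1(x)$, so $b\in X_1\setminus N_1[x]=A_{20}$. Every vertex of $R$ is adjacent to $b$, and this edge is blue because $q,b$ are red-far. Thus $X'\cup R\subseteq B_2(x)$, and a blue-far pair in $X'\cup R$ would lie in $A_{10}\subseteq K(y)$. In that case $G_1[K(y)]$ would have diameter at most two. As $q$ has a red neighbor in $R\subseteq K(y)$, this would give $d_1(q,b)\le3$, which is false.
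\end{proof}

\subsection{Far pairs of both colors}

\begin{lemma}\label{lem:center}
Let $v$ be a vertex and let $\{i,j\}=\{1,2\}$. If $K(v)$ contains no $j$-far pair, then it contains an $i$-far pair each of whose vertices is $j$-far from some vertex of $N_j[v]$.
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices of $K(v)$ that are $j$-far from some vertex of $N_j[v]$. Then $N_j[v]\cup(K(v)\setminus F)$ contains no $j$-far pair, so $N_i[v]\cup F$ contains an $i$-far pair. The set $F$ is disjoint from $B_j(v)$, so $F\subseteq B_i(v)$ by Lemma~\ref{lem:two}. By Observation~\ref{obs:basic}(ii), the $i$-far pair lies in $F$.
\end{proof}

\begin{lemma}\label{lem:config}
After interchanging the colors if necessary, there are nonadjacent vertices $x,y$ with the following properties.
\begin{enumerate}
\item[(i)] The pair $x,y$ is red-far.
\item[(ii)] Some vertex $a\in A_{10}$ is blue-far from $x$.
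\item[(iii)] The clique $K(x)$ contains a red-far pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose any vertex $v$. By Lemma~\ref{lem:clique}, we may name the colors so that $K(v)$ contains no red-far pair. Lemma~\ref{lem:center} gives a blue-far pair $x,a\in K(v)$ and a vertex $y$ that is red-far from $x$. The edge $xa$ is red, so $d_1(a,y)\ge3$. If $xy$ were a blue edge, we would also have $d_2(a,y)\ge3$, contrary to Lemma~\ref{lem:two}. Hence $x,y$ are nonadjacent, and (i) holds.

We next observe that
\begin{equation}\label{eq:nonadj}
K(x)\setminus B_1(x)\subseteq K(a).
\end{equation}
Indeed, let $u\in K(x)\setminus B_1(x)$. There is no red edge $ua$, since $xa$ is red. There is no blue edge $ua$ either, since $d_2(x,u)=2$ by Lemma~\ref{lem:two} while $d_2(x,a)\ge4$. Taking $u=y$ shows that $a\in A_{10}$, which proves (ii).

Suppose that (iii) fails. By Lemma~\ref{lem:center}, there is a blue-far pair $u,u'\in K(x)\setminus B_1(x)$. The edge $uu'$ is red, and by~\eqref{eq:nonadj} there are no edges between $\{x,a\}$ and $\{u,u'\}$. Let $t$ be any other vertex. It has no blue edge to at least one of $x,a$, and no blue edge to at least one of $u,u'$. These two vertices are nonadjacent, so $t$ is joined in red to one of them. Hence $N_1[\{x,a\}]$ and $N_1[\{u,u'\}]$ cover $V(G)$, a contradiction.
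\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Let $x,y,a$ be as in Lemma~\ref{lem:config}, and note that $A_{11}=\emptyset$. By Lemma~\ref{lem:clique}, both $G_1[K(y)]$ and $G_2[K(x)]$ have diameter at most two. This has the following consequences.
\begin{enumerate}
\item[(D1)] The set $X_1$ is red-reachable, and a vertex with a red neighbor in $A_{10}$ is red-far from no vertex of $X_1$.
\item[(D2)] The set $Y_2$ is blue-reachable, and a vertex with a blue neighbor in $A_{02}$ is blue-far from no vertex of $Y_2$.
\end{enumerate}

By~\eqref{eq:middle}, the set $Y_2\cup A_{21}$ contains a blue-far pair. Since $A_{21}\subseteq N_2(x)$, this pair consists of some $m\in A_{21}$ and some $w\in Y_2$. If $w\in A_{01}$, then $w,x$ are nonadjacent, with
\[
d_1(w,x)\ge d_1(y,x)-1\ge3\quad\text{and}\quad d_2(w,x)\ge d_2(w,m)-1\ge3,
\]
contrary to Lemma~\ref{lem:two}. So $w\in N_2[y]$, and therefore $m$ has no blue neighbor in $N_2(y)$. Also, $m$ has no red neighbor in $N_1(x)$, because $x,y$ are red-far. Setting
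\[
P=A_{10}\cap K(m),\qquad Q=(A_{02}\cup A_{22})\cap K(m),
\]
we obtain
\begin{align}
V(G)\setminus N_1[\{y,m\}]&\subseteq X_1\cup Q,\label{eq:red}\\
V(G)\setminus N_2[\{x,m\}]&\subseteq (Y_2\setminus N_2(m))\cup P.\label{eq:blue}
\end{align}
The vertex $a$ has no blue neighbor in $N_2(x)$. Hence $a\in P$, and $a$ is joined in red to every vertex of $Q\cap A_{22}$.

\begin{claim}
If $S$ is a red clique containing $y$ and $m$, then $Q\setminus N_1[S]$ contains a red-far pair.
\end{claim}

\begin{proof}
We first show that every $q\in Q$ has a red neighbor in $P$. If $q\in A_{22}$, then $a$ is such a neighbor. If $q\in A_{02}$ has no such neighbor, then $q$ is joined in blue to all of $P$. By (D2), the set $Y_2\cup P$ is then blue-reachable, and by~\eqref{eq:blue} it covers $V(G)$ together with $N_2[\{x,m\}]$, a contradiction.

By~\eqref{eq:red}, the sets $N_1[S]$ and $X_1\cup(Q\setminus N_1[S])$ cover $V(G)$, so the latter contains a red-far pair. By (D1) and the previous paragraph, this pair lies in $Q\setminus N_1[S]$.
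\end{proof}

Apply the claim with $S=\{y,m\}$. By Lemma~\ref{lem:clique}, the clique $K(m)$ contains no blue-far pair, and every vertex of $P$ has a blue neighbor in $Q$. In particular, $P\subseteq B_2(y)$.

The right side of~\eqref{eq:blue} must contain a blue-far pair. Neither $P$ nor $Y_2$ contains one, so the pair consists of some $p\in P$ and some $v\in Y_2\setminus N_2(m)$. Since $p\in B_2(y)$, we have $v\in Y_2\setminus N_2[y]=A_{01}$. Since $K(m)$ contains no blue-far pair, $v$ is adjacent to $m$. Consequently $\{y,m,v\}$ is a red triangle.

Apply the claim once more, now with $S=\{y,m,v\}$. We obtain a red-far pair $q,q'\in Q$, neither of which is joined to $v$ in red. They do not both lie in $A_{22}$, for then $a$ would be a common red neighbor. Say $q\in A_{02}$. Both $q$ and $v$ lie in $K(x)$, so $qv$ is a blue edge. By Lemma~\ref{lem:clique} applied to $K(m)$, the edge $qq'$ is blue, and $p$ is joined in blue to $q$ or $q'$. Thus $d_2(p,v)\le3$, contradicting the choice of $p$ and $v$.
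\end{proof}

\end{document}
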